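# A short proof of the structure theorem for quasi manifolds in products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyama, Krasinkiewicz and Spież proved that a locally connected quasi $n$-manifold $X$ in a product of $n$ curves has $\operatorname{rank}H^1(X)\ge n$, and that it splits off a torus of dimension at least $2n-\operatorname{rank}H^1(X)$ when this number is positive. We derive their theorem from one fact: if the rank is finite, every fiber of $X$ parallel to a coordinate curve either is a circle or contains two circles. The proof uses no cell structure on $X$ and no reduction to graphs. An example shows that the splitting can fail for infinite rank.

**CONTENTS**

**1. Introduction**

**2. Quasi manifolds and their fibers**

- 2A. *Definitions and classical facts*
- 2B. *Arcs and circles in the fibers*
- 2C. *Proof of the structure theorem*
- 2D. *Two complements: graphs, and infinite rank*

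**3. Problems**

## 1. Introduction

Spaces are metrizable and maps are continuous. A *continuum* is a non-empty connected compactum, and a *curve* is a continuum of dimension one. A *circle* is any homeomorphic copy of $\mathbb S^1$. A *dendrite* is a non-degenerate locally connected continuum without circles. A *local dendrite* is a continuum in which each point has a dendrite as a neighborhood. We write $H^*$ for integral Čech cohomology. A map into a sphere is *essential* if all maps homotopic to it are onto. Quasi $n$-manifolds, which include the closed connected $n$-manifolds, are defined in section 2A.

The subject goes back to Nagata's question [N, p. 163] whether every $n$-dimensional space embeds in a product of $n$ one-dimensional spaces. Borsuk [B] showed that the answer is no.

**Theorem 1.1 (Borsuk).** *For $n\ge2$, no product of $n$ curves contains a copy of $\mathbb S^n$.*

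Cohomological extensions of this result appear in [D-K] and [K-K-S 1]. They assume that the top cohomology is non-zero, so they say nothing about contractible spaces such as the dunce hat. The next theorem does apply to the dunce hat. For $X\subset Y_1\times\dots\times Y_n$ put
$$J_X=\{j: pr_j(X)\text{ is a circle}\}.$$

**Theorem 1.2 (Koyama, Krasinkiewicz, Spież;** cf. Theorem 2C.1**).** *If $X$ is a locally connected quasi $n$-manifold in a product of $n$ curves, then $\operatorname{rank}H^1(X)\ge 2n-|J_X|$. If the rank is finite, then $X$ is the product of the circles $pr_j(X)$, $j\in J_X$, and, unless $|J_X|=n$, a quasi $(n-|J_X|)$-manifold.*

This is the main result of [K-K-S], Theorem 2D.6 there. Its part (4), the splitting, is printed without the finite rank hypothesis, although the proof given there uses it. The later version [K-S, Theorem 6.1] includes the hypothesis, and Example 2D.2 below shows that it cannot be omitted. We prove all the other parts exactly as printed.

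The original proof has four stages. It replaces the curves by graphs, shows that $X$ becomes a ramified subcomplex of their product, develops eleven properties of such complexes, and transfers the conclusions back to the curves. The extensions to weak manifolds in [K-K-S 2] and [K-S] also pass through graphs and ramified complexes (see the account in [K-S]).

We replace these stages by a direct look at the fibers. An *$i$-fiber* of $X$ is a non-empty set obtained from $X$ by fixing all coordinates except the $i$-th.

**Theorem 1.3** (cf. Lemma 2B.1 and Theorem 2B.4)**.** *Let $X$ be a locally connected quasi $n$-manifold in a product of $n$ curves, with $H^1(X)$ of finite rank. Then every $i$-fiber of $X$ is a circle or contains two different circles.*

Counting these circles gives the rank bound. If $pr_j(X)$ is a circle, every $j$-fiber must fill it, and this gives the splitting.

Several ideas come from [K-K-S]:

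- the factorization through local dendrites, and the use of a box with contractible boundary (proof of their Theorem 2B.1);
- the detection of cohomology classes on fibers (their Lemmas 2D.4 and 2D.5);
- the product separator used at the end of our section 2C (their Lemma 2D.3).

In the PL category, Melikhov and Zając [M-Z, §1.1] obtain a free face from an endpoint of a generic fiber, which is a related idea.

The new step is to apply the box argument to a single fiber rather than to a whole factor (Lemma 2B.2). The non-cut point theorem then takes the place of the combinatorics. No result of the papers just mentioned is used in our proofs.

## 2. Quasi manifolds and their fibers

Section 2A lists the textbook facts we need. Sections 2B and 2C contain the whole proof. Section 2D, which the proof does not use, recovers the factorization through graphs and gives the example.

### 2A. *Definitions and classical facts*

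A closed set $F$ *separates $X$ between* two sets if $X\setminus F$ is the union of two disjoint open sets, one containing each of them. A compactum $X$ is a *quasi $n$-manifold at $x$* if $x$ has an open neighborhood $V$ with the following property: each closed set $F$ with $\dim F\le n-1$ that separates $X$ between $x$ and $X\setminus V$ has an essential map into $\mathbb S^{n-1}$. A *quasi $n$-manifold* is an $n$-dimensional continuum satisfying this condition at all its points.

Besides the sum and product inequalities for dimension and the basic properties of Čech cohomology, we use the following.

**(A)** Let $B$ be a non-empty compactum with $\dim B\le k$. Every map from a closed subset of $B$ into $\mathbb S^k$ extends over $B$. There is an essential map $B\to\mathbb S^k$ if and only if $\widetilde H^k(B)\ne0$. For any compactum $X$, the group $H^1(X)$ is the group of maps $X\to\mathbb S^1$ modulo those of the form $e^{i\varphi}$ with $\varphi:X\to\mathbb R$. See [H-W, Chapters VI, VIII].

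**(B)** A map $f:X\to Y$ of compacta factors as $X\xrightarrow{g}P\xrightarrow{h}Y$, where $P$ is a compactum, $g$ is onto and *monotone* (its point-inverses are connected), and $h$ is *light* (its point-inverses have dimension $\le 0$) [W, p. 141]. Then $\dim P\le\dim Y$ [H-W, Chapter VI].

**(C)** Continuous images of locally connected continua are locally connected. In a locally connected continuum, connected open sets are arcwise connected, and each point has arbitrarily small neighborhoods that are locally connected continua [Kur, §50].

**(D)** Two points $p\neq q$ of a dendrite are joined by exactly one arc $pq$. A dendrite strongly deformation retracts to each of its points. In a local dendrite all subcontinua are locally connected, and each point has arbitrarily small open neighborhoods $U$ such that $\partial U$ is finite and $\overline U$ is a dendrite [Kur, §§51, 53].

**(E)** A non-degenerate continuum has non-cut points, and no proper subcontinuum contains all of them [Na, 6.6, 6.7].

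### 2B. *Arcs and circles in the fibers*

The first lemma is known; [K-K-S] quotes it from earlier work of Krasinkiewicz. We include a proof.

**Lemma 2B.1.** *Let $X$ be a locally connected continuum with $H^1(X)$ of finite rank. Let $X\xrightarrow{g}P\xrightarrow{h}Y$ be the factorization* (B) *of a non-constant map into a curve. Then $g^*:H^1(P)\to H^1(X)$ is injective, and $P$ is a local dendrite.*

*Proof.* By (B) and (C), $P$ is a locally connected curve. Suppose $u:P\to\mathbb S^1$ satisfies $u\circ g=e^{i\varphi}$. Then $\varphi$ is constant on the connected point-inverses of $g$, so it descends to $P$. Thus $g^*$ is injective, and $H^1(P)$ has finite rank.

Suppose $P$ contains arbitrarily small circles. We define maps $u_k:P\to\mathbb S^1$ inductively. Choose a circle $C_k$ so small that none of $u_1,\dots,u_{k-1}$ maps it onto $\mathbb S^1$, and use (A) to extend a homeomorphism $C_k\to\mathbb S^1$ to $u_k$. On $C_k$ the map $u_k$ has degree $\pm1$ and the earlier maps have degree $0$. Hence the $u_k$ are linearly independent in $H^1(P)$, a contradiction.

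So small subsets of $P$ contain no circles, and $P$ is a local dendrite by (C). ∎

The next lemma is the main step.

**Lemma 2B.2.** *Let $M$ be a compact subset of a product $P_1\times\dots\times P_n$ of local dendrites, and let $M$ be a quasi $n$-manifold at $x$. Then, for each $i$, the point $x$ is an interior point of an arc lying in the $i$-fiber of $M$ through $x$.*

*Proof.* Take $i=1$. Write $x=(p,z)$ with $z\in P_2\times\dots\times P_n$ (a one-point space if $n=1$), and put
$$A=\{q\in P_1:(q,z)\in M\}.$$
Suppose $p$ is an interior point of no arc in $A$. Let $V$ be the neighborhood of $x$ given by the definition. By (D), $p$ has an open neighborhood $U_0$ with finite boundary such that $D=\overline{U_0}$ is a dendrite and $M\cap(D\times\{z\})\subset V$.

Consider the finitely many arcs $pb\subset D$ with $b\in\partial U_0$. Two of them that lie in $A$ cannot meet only in $p$, so they share an initial subarc. Hence some point $c\in D\setminus\{p\}$ belongs to all those arcs $pb$ that lie in $A$. (If there are none, $c$ is arbitrary.) On each of the remaining arcs choose a point outside $A$, and let $R$ be the finite set of these points.

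Let $U$ be the component of $P_1\setminus(R\cup\{c\})$ containing $p$. It is open and arcwise connected, and $\partial U\subset R\cup\{c\}$. An arc that starts at $p$ and leaves $U_0$ begins with one of the arcs $pb$, so it meets $R\cup\{c\}$. Therefore $U\subset U_0$.

The compact set $M$ misses $R\times\{z\}$. So $z$ has an open neighborhood $W=U_2\times\dots\times U_n$, with each $U_k$ as in (D), such that
$$M\cap(R\times\overline W)=\emptyset,\qquad M\cap(D\times\overline W)\subset V.$$
By the second relation, $F=M\cap\partial(U\times W)$ separates $M$ between $x$ and $M\setminus V$. By the first, $F$ is contained in
$$B=(\{c\}\times\overline W)\cup(D\times\partial W).$$

Since each $\partial U_k$ is finite, $\dim B\le n-1$. Contracting $D$ to $c$, with $c$ fixed, deforms $B$ within itself onto the contractible set $\{c\}\times\overline W$. So $B$ is contractible. By (A), every map $F\to\mathbb S^{n-1}$ extends over $B$ and is therefore inessential. This contradicts the choice of $V$. ∎

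**Lemma 2B.3.** *Let $A$ be a non-empty compact subset of a local dendrite. If each point of $A$ is an interior point of an arc in $A$, then $A$ is a circle or contains two different circles.*

*Proof.* Let $Q$ be a component of $A$. By (D), it is a non-degenerate locally connected continuum. Let $p$ be a non-cut point of $Q$, and let $L\subset Q$ be an arc with $p$ in its interior. By (C), some arc in $Q\setminus\{p\}$ joins the two components of $L\setminus\{p\}$. A minimal such arc, together with a subarc of $L$, forms a circle through $p$.

Thus every non-cut point of $Q$ lies on a circle in $Q$. By (E), $Q$ contains a circle, and if it contains only one, it equals that circle. This holds for every component of $A$, and the lemma follows. ∎

For $X\subset Y_1\times\dots\times Y_n$ consider the condition

$(*)$ *for each $i$, the map $pr_i|X$ factors as $X\xrightarrow{g_i}P_i\xrightarrow{h_i}Y_i$, where $P_i$ is a local dendrite.*

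**Theorem 2B.4.** *If a quasi $n$-manifold $X\subset Y_1\times\dots\times Y_n$ satisfies $(*)$, then every $i$-fiber of $X$ is a circle or contains two different circles.*

*Proof.* The map $g=(g_1,\dots,g_n)$ is an embedding, because $(h_1\times\dots\times h_n)\circ g$ is the inclusion of $X$. For the same reason, $g^{-1}$ carries each $i$-fiber of $g(X)$ into an $i$-fiber of $X$.

Let $A$ be an $i$-fiber of $X$. By Lemma 2B.2 applied to $g(X)$, each point of $A$ is an interior point of an arc in $A$. Since $pr_i$ is injective on $A$, the map $g_i$ embeds $A$ in $P_i$. Now apply Lemma 2B.3. ∎

### 2C. *Proof of the structure theorem*

For a set $I$ of indices, $pr_I$ denotes the projection onto $\prod_{i\in I}Y_i$, and $I^c$ is the complementary set of indices.

**Theorem 2C.1.** *Let $Y_1,\dots,Y_n$ be curves, $n\ge1$, and let $X\subset Y_1\times\dots\times Y_n$ be a locally connected quasi $n$-manifold. Put $J=J_X$ and $m=|J|$.*

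1. $\operatorname{rank}H^1(X)\ge n$.
2. *If $\operatorname{rank}H^1(X)=n+k$ with $k<n$, then $m\ge n-k$. In particular, rank $n$ forces $m=n$.*
3. *If $m=n$, then $X$ is the $n$-torus $pr_1(X)\times\dots\times pr_n(X)$.*
4. *If $0<m<n$ and $H^1(X)$ has finite rank, then*
$$X=\Big(\prod_{j\in J}pr_j(X)\Big)\times pr_{J^c}(X).$$
*The first factor is an $m$-torus. The second is a quasi $(n-m)$-manifold, none of whose coordinate projections is a circle.*

*Proof.* Since $\dim X=n$, no $pr_i|X$ is constant. So $(*)$ holds by Lemma 2B.1 if the rank is finite. It also holds if $m=n$, with $P_i=pr_i(X)$. Parts (1) and (2) are trivial for infinite rank, so in all cases we may use Theorem 2B.4.

*The rank.* For each $i\in J$ choose one circle lying in an $i$-fiber. For each $i\notin J$ choose two circles, each lying in an $i$-fiber, whose images in $Y_i$ are different. This is possible. Indeed, $pr_i$ is injective on $i$-fibers. If all circles in $i$-fibers had the same image $S$, each $i$-fiber would contain only one circle and would therefore equal it. Then $pr_i(X)=S$, contrary to $i\notin J$.

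We have chosen $2n-m$ circles. Let $C$ be one of them, chosen for the index $i$, and put $S=pr_i(C)$. Let $S'$ be the image in $Y_i$ of the other circle chosen for $i$, with $S'=\emptyset$ if $i\in J$. No circle is a proper subset of another, so $S\setminus S'$ contains an open arc. Collapsing the complement of this arc gives a map $S\cup S'\to\mathbb S^1$, which extends by (A) to a map $u:Y_i\to\mathbb S^1$.

The map $u\circ pr_i$ has degree $\pm1$ on $C$. It is constant on every other chosen circle, because $u$ is constant on $S'$ and $pr_i$ is constant on $l$-fibers for $l\ne i$. The $2n-m$ classes in $H^1(X)$ obtained in this way are therefore linearly independent. Hence
$$\operatorname{rank}H^1(X)\ge 2n-m,$$
which gives (1) and (2).

*The splitting.* Let $j\in J$. Each $j$-fiber contains a circle, and $pr_j$ maps this circle injectively into the circle $pr_j(X)$, hence onto it. So a point of $X$ stays in $X$ when its $j$-th coordinate is replaced by any point of $pr_j(X)$. Changing these coordinates one at a time, we obtain (3). In case (4) we obtain $X=T\times X'$, where $T=\prod_{j\in J}pr_j(X)$ and $X'=pr_{J^c}(X)$.

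*The second factor.* Put $d=n-m$. By the definition of $J$, no coordinate projection of the continuum $X'$ is a circle. Also $\dim X'=d$, since $X'$ lies in a product of $d$ curves and $n\le m+\dim X'$.

Fix $x'\in X'$ and $t\in T$, and let $V$ be the neighborhood of $(t,x')$ given by the definition of a quasi $n$-manifold. The maps $g_i(t,\cdot)$, $i\notin J$, together embed $X'$ in $\prod_{i\notin J}P_i$. So we can choose an $m$-disc $E\subset T$ with $t$ in its interior and an open set $V'\ni x'$ such that $E\times V'\subset V$ and $V'$ embeds in a product $\Delta$ of $d$ dendrites. Regard $V'$ as a subset of $\Delta$.

Let $F$ be a closed set with $\dim F\le d-1$ separating $X'$ between $x'$ and $X'\setminus V'$. Let $K\subset V'$ be the compact union of $F$ and the open side containing $x'$. The set
$$N=(\partial E\times K)\cup(E\times F)$$
separates $X$ between $(t,x')$ and $X\setminus V$. It is a closed subset of
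$$B=(\partial E\times\Delta)\cup(E\times F),$$
and $\dim B\le n-1$. So $N$ has an essential map into $\mathbb S^{n-1}$, and (A) gives $H^{n-1}(B)\neq0$. Since $E\times\Delta$ is contractible and $n\ge2$,
$$0\ne H^{n-1}(B)\cong H^n\big((E,\partial E)\times(\Delta,F)\big)\cong H^d(\Delta,F),$$
where the last isomorphism is the $m$-fold suspension. As $\Delta$ is contractible, it follows that $F\neq\emptyset$ and $\widetilde H^{d-1}(F)\ne0$. By (A), $F$ has an essential map into $\mathbb S^{d-1}$. Thus $X'$ is a quasi $d$-manifold. ∎

### 2D. *Two complements: graphs, and infinite rank*

The factorization theorem [K-K-S, Theorem 2B.1], which is the starting point of the original proof, also follows from Lemma 2B.2.

**Corollary 2D.1.** *Let $X$ be as in Theorem 2C.1, with $H^1(X)$ of finite rank, and let $X\to P_i\to Y_i$ be the monotone-light factorization of $pr_i|X$. Then $P_i$ is a graph without endpoints, and $\operatorname{rank}H^1(P_i)\le\operatorname{rank}H^1(X)$.*

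*Proof.* Lemma 2B.1 gives the inequality and shows that $P_i$ is a local dendrite. Since $X\to P_i$ is onto, Lemma 2B.2 shows that each point of $P_i$ is an interior point of an arc. In particular, $P_i$ has no endpoints.

Let $U\subset P_i$ be as in (D). A non-cut point of the dendrite $\overline U$ lying in $U$ would lie on a circle in $\overline U$, as in the proof of Lemma 2B.3. So all non-cut points of $\overline U$ lie in the finite set $\partial U$. By (E), $\overline U$ is the union of the arcs joining them, which is a finite tree. Thus the continuum $P_i$ is locally a finite tree, and so it is a graph. ∎

**Example 2D.2.** *There is a locally connected quasi $2$-manifold $X$ in a product of two curves with $J_X=\{1\}$ and $X\ne pr_1(X)\times pr_2(X)$.*

*Proof.* Let $K$ be the Sierpiński carpet, let $K'\subset K$ be one of its eight copies of one third the size, and let $I\subset\mathbb S^1$ be an arc. Put
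$$X=(I\times K)\cup(\mathbb S^1\times K')\subset\mathbb S^1\times K.$$
This is a locally connected $2$-dimensional continuum. Its projections are $\mathbb S^1$ and $K$, and it is not their product.

Each point $x=(t,y)\in X$ lies in a set $L\times K''\subset X$, where $K''$ is $K$ or $K'$, and $L\subset\mathbb S^1$ is an arc from $t$ to some point $t'$. Put $V=X\setminus(\{t'\}\times K)$. Let $F$ be a closed set with $\dim F\le1$ separating $X$ between $x$ and $X\setminus V$.

Every neighborhood of $y$ in $K''$ contains a circle. So the side of $F$ containing $x$ contains $\{t\}\times C$ for some circle $C\subset K''$. Then $F_0=F\cap(L\times C)$ separates the annulus $L\times C$ between its boundary circles.

Place this annulus in the plane, so that $F_0$ separates the plane. By Borsuk's separation theorem [E-S, p. 302], a compactum separating the plane has an essential map into $\mathbb S^1$. By (A), such a map on $F_0$ extends over $F$, and the extension is essential. Hence $X$ is a quasi $2$-manifold. ∎

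## 3. Problems

In Example 2D.2 some $1$-fibers are arcs, so Theorem 1.3 also fails for infinite rank. Our argument leaves the following weaker statement undecided.

**Problem 2B.1.** *Let $X$ be a locally connected quasi $n$-manifold in a product of $n$ curves, $n\ge2$, with $H^1(X)$ of infinite rank. Must some $i$-fiber of $X$, for some $i$, contain a circle?*
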